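\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp diabatic errors for quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A small gapped quantum system follows a slow, regular drive up to errors that are exponentially small in a power of the driving rate $\eps$. For extended spin systems in $d$ dimensions, Bachmann, De Roeck and Fraas proved that local errors vanish to all orders in $\eps$, uniformly in the volume, and they predicted a true size $\exp(-c\eps^{-1/d})$. In this paper we determine the worst-case size. For finite-range Hamiltonians with a unique gapped ground state and a drive of Gevrey class $\alpha$, it is $\exp(-\eps^{-\min\{1/\alpha,\gamma\}})$, up to constant and logarithmic factors in the exponent. Here $\gamma=2/3$ for $d=1$, and $\gamma=1/2$ for every $d\ge2$. We prove the upper bound for all such systems and construct models that attain it. The one-body estimate therefore fails already for spin chains, but the exponent stops decreasing at $d=2$.
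\end{abstract}

\subsection*{Introduction}

When a gapped system is driven slowly and the drive is then switched off, it is found in its final ground state to all orders in the driving rate $\eps$. The remainder, the diabatic error, is a nonperturbative effect. It limits the accuracy of adiabatic transport and of adiabatic state preparation. For extended systems, the all-order statement is due to Bachmann, De Roeck and Fraas \cite{BDF,BDF2}. From the growth of their expansion they argued that the error should be about $\exp(-c\eps^{-1/d})$, so that the one-body estimate should fail for $d>1$.

In this paper we find the optimal exponent in every dimension and for every Gevrey class. The one-body exponent $1/\alpha$ survives as long as it is below a threshold $\gamma$, and otherwise it is replaced by $\gamma$. The threshold is $2/3$ in one dimension and $1/2$ in all higher dimensions. It agrees with the predicted value $1/d$ only for $d=2$. The upper bound is Theorem~\ref{thm:up} and the matching lower bound is Theorem~\ref{thm:low}.

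For a fixed number of degrees of freedom, the adiabatic theorem of Born, Fock and Kato \cite{BornFock,Kato} has long been known with exponential accuracy for analytic and Gevrey drives \cite{Nenciu,HagedornJoye,Lidar,ElgartHagedorn}. These estimates deteriorate with the volume. The volume-independent theorem of \cite{BDF} has been extended to fermions, to perturbations that close the gap, and to infinite systems \cite{MonacoTeufel,Teufel,HenheikTeufel,BTW}, with errors smaller than any power of $\eps$.

Closer to our question are three results that go beyond all powers. Ge, Moln\'ar and Cirac \cite{GMC} prepare injective PEPS adiabatically in polylogarithmic time, along a path designed for that purpose. Yin and Lucas \cite{YinLucas} treat a static perturbation of strength $\eps$ of any gapped Hamiltonian, and obtain a lifetime $\exp(\eps^{-a})$ for $a<1/(2d-1)$. Yu, Chen and Lin \cite{YCL} carry the local adiabatic expansion for Gevrey-$2$ drives to a high order, and obtain stretched exponential leakage bounds with a dimension-dependent exponent. The last two works bound the local norm of a remainder, and so they pay for the volume of a light cone at every order. We estimate only the action of the remainder on the state.

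The proof uses several known ideas. These are the quasi-adiabatic flow \cite{HastingsWen,BMNS}, the related decomposition of a gapped Hamiltonian into terms that annihilate its ground state \cite{Kitaev}, and the dressing of \cite{BDF}, which we need only to a fixed order. We add two ingredients. The first is an operator form of Glaeser's inequality for nonnegative functions \cite{Glaeser}. It exploits the fact that the system has a gap at neighbouring times too. The second is a finite-range operator that counts excited spins and admits a Combes--Thomas estimate \cite{CombesThomas}. The square root that this estimate produces is akin to the one in the concentration bounds of \cite{KAAV}. Our examples are Hamiltonians of Rokhsar--Kivelson type \cite{RK}. We analyse them with canonical paths \cite{DiaconisStroock} and with Nash's device of averaging the logarithm of a heat kernel \cite{Nash}.

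\subsection*{Many-body adiabatic theorem}

Let $\Omega_s$ be the ground state of $H_s$. In the rescaled time $s=\eps t$, the Schr\"odinger equation reads
\begin{equation}\label{eq:S}
\eps\,\partial_s\psi(s)=-iH_s\psi(s),\qquad \psi(0)=\Omega_0 .
\end{equation}

A heuristic picture, which is not used in the proofs, explains the exponents. Consider an excited droplet of $N$ spins. Its energy cannot drop below the gap $g$, but it may behave like $g+Ns^2$ near a minimum. It then vanishes at a complex time $s\sim iN^{-1/2}$, and the Landau--Zener mechanism produces the droplet with amplitude $\exp(-c/(\eps\sqrt N))$, multiplied by its coupling to the ground state. For $d=1$ this coupling is at most $\e^{-cN}$, and the worst $N$ gives $\exp(-c\eps^{-2/3})$. For $d\ge2$ the Lieb--Robinson bound would allow a coupling $\exp(-cN^{1/d})$. Positivity of the energy, however, restricts it to $\exp(-c\sqrt N)$, and the worst $N$ gives $\exp(-c\eps^{-1/2})$.

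We turn to the precise setting. The spins are finite-dimensional and sit on the torus $\mathbb Z^d/(L\mathbb Z)^d$. We write $B_x(r)$ for the ball of radius $r$ around $x$ in the maximum distance. The Hamiltonians are
\[
H_s=\sum_x h_x(s),\qquad s\in\mathbb R,
\]
where $h_x(s)$ is self-adjoint and supported in $B_x(r_0)$. For $\alpha>1$, we call the family \emph{admissible} if
\begin{enumerate}
\item[(i)] the lowest eigenvalue $E_s$ is simple, and the gap above it is at least $g>0$ for all $s$;
\item[(ii)] $\|\partial_s^kh_x(s)\|\le C_0^{k+1}k!^{\alpha}$ for all $k\ge0$ and all $x,s$;
\item[(iii)] every $h_x(s)$ is constant for $s\le0$.
\end{enumerate}
We say that the drive \emph{stops} if every $h_x(s)$ is also constant for $s\ge1$. Throughout,
\[
\gamma=\tfrac23\quad\text{if } d=1,\qquad\qquad \gamma=\tfrac12\quad\text{if } d\ge2 .
\]
The dressed ground state $\phi_s$ in the theorem is defined in \eqref{eq:phi}. It depends only on the Hamiltonians $H_{s'}$ with $s-\eps^{1-\gamma}\le s'\le s$.

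\begin{theorem}\label{thm:up}
There are constants $C,c,p>0$, depending only on $d,r_0,g,C_0,\alpha$, with the following property. For $0<\eps\le\frac12$, put
\[
\mathcal E(\eps)=C\exp\Big(-c\min\big\{\eps^{-1/\alpha},\ \eps^{-\gamma}|\log\eps|^{-p}\big\}\Big).
\]
For every admissible family, every $L$, every observable $O$ with support $X$ and every $0\le s\le1$,
\begin{equation}\label{eq:main1}
|\langle\psi(s)|O\psi(s)\rangle-\langle\phi_s|O\phi_s\rangle|\le |X|\,\|O\|\,\mathcal E(\eps).
\end{equation}
If the drive stops, then also
\begin{equation}\label{eq:main2}
|\langle\psi(1)|O\psi(1)\rangle-\langle\Omega_1|O\Omega_1\rangle|\le |X|\,\|O\|\,\mathcal E(\eps).
\end{equation}
\end{theorem}

Condition (ii) quantifies the smoothness assumed in \cite{BDF}, and Theorem~\ref{thm:low} shows that the error does depend on it in the stated way.

The plan of the proof is as follows. We obtain $\phi_s$ by running a short auxiliary drive, which is half of a loop based at $H_s$. The vector $\phi_s$ solves the Schr\"odinger equation up to a sum of local terms. These terms are not exponentially small in norm, but each of them has $\phi_s$ as an eigenvector up to an exponentially small error. That suffices for Duhamel's formula, and it can be checked inside a small light cone.

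\subsubsection*{Locality and scales}

In the proof, $C$ and $c$ denote constants that depend only on $d,r_0,g,C_0,\alpha$. We may assume that $\eps$ is small. The symbol $o(1)$ refers to $\eps\to0$, uniformly in everything else. A prime denotes the derivative in the parameter of the Hamiltonian, a dot the derivative in the physical time $t$, and $Q_s=1-|\Omega_s\rangle\langle\Omega_s|$. We use two standard facts.

\paragraph{Lieb--Robinson bound \cite{LR,NSY}.}
Let $H(t)=H_{s(t)}$ for a continuous function $s(t)$, and let $A$ be supported in $B_x(r)$. Over a time $t$, the Heisenberg evolution of $A$ differs by at most
\begin{equation}\label{eq:LR}
C\|A\|(1+r)^d\,\e^{v_{LR}|t|-\varrho}
\end{equation}
from its evolution under the terms supported in $B_x(r+\varrho)$. The bound is unchanged if any self-adjoint operator supported outside this ball is added to $H(t)$, since such an operator drops out of Duhamel's formula.

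\paragraph{Quasi-adiabatic flow \cite{HastingsWen,BMNS,NSY}.}
There is a real function $W$ with $|W(t)|\le C\e^{-\sqrt{|t|}}$ such that $\cI_s(A)=\int W(t)\,\e^{itH_s}A\e^{-itH_s}\d t$ satisfies
\begin{equation}\label{eq:I}
\cI_s(A)\Omega_s=-i(H_s-E_s)^{-1}Q_sA\Omega_s .
\end{equation}
Consequently
\[
\cD_s(A)=A+i[\cI_s(A),H_s]-\langle\Omega_s|A\Omega_s\rangle
\]
annihilates $\Omega_s$. With a suitable phase, $\partial_s\Omega_s=-iK_s\Omega_s$, where $K_s=\sum_xK_{x,s}$ and $K_{x,s}=\cI_s(h_x'(s))$.

Call an operator \emph{quasilocal at $x$} if its norm is at most $C$ and if, for every $\varrho$, it is within $C\e^{-\varrho^\beta}$ of an operator supported in $B_x(\varrho)$. Here $\beta\in(0,1)$ is a constant. Quasilocality is preserved, with new constants, by $\cI_s$ and $\partial_s\cI_s$, by commutators with $H_s$ and $K_s$, and by the flow of $K_s$ over a bounded interval. If $A$ is supported in $B_x(r)$, then $\cI_s(A)$ is within $C\|A\|(1+r)^d\e^{-\varrho^\beta}$ of an operator supported in $B_x(r+\varrho)$.

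\paragraph{Scales.}
We set
\[
\ell=|\log\eps|,\qquad T=\ell^{-\kappa}\eps^{-\gamma},\qquad \zeta=\eps^{1-\gamma},\qquad n=\big\lfloor\min\{c_0\eps^{-1/\alpha},\,\ell^{-3}T\}\big\rfloor ,
\]
where a small constant $c_0$ and a large constant $\kappa$ are chosen below. Then $\eps T=\ell^{-\kappa}\zeta$, $\eps\le\zeta^2$, and $\zeta,T^{-1}\le\eps^{1/4}$. We shall prove the theorem with $\mathcal E=C\e^{-cn}$, so that $p=\kappa+3$. Powers of $1/\eps$ are absorbed into $C\e^{-cn}$ without comment.

Let $a=4(1+1/g)$. For a smooth function $f$ of $t$ with values in a normed space, and for $k\le n$, define
\[
|f|_k=\sup_t\sum_{j=0}^k\frac{(an)^j}{j!}\,\|f^{(j)}(t)\| .
\]
Directly from the definition,
\begin{equation}\label{eq:norm}
|f_1f_2|_k\le|f_1|_k|f_2|_k,\qquad |\dot f|_{k-1}\le a^{-1}|f|_k .
\end{equation}
Fix a cutoff $0\le\chi\le1$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and obeys $|\chi^{(j)}|\le C^{j+1}j!\log^{2j}(j+2)$; see \cite[Sections 1.3, 1.4]{Hormander}. Bounds of this form are stable under products, derivatives and dilations. Any $f$ that obeys them has $|f(\cdot/T)|_n\le C\sum_j(Cn\ell^2/T)^j\le C$. Our auxiliary drive is
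\[
z(t)=\eps t\,\chi(t/T),
\]
and it therefore satisfies
\begin{equation}\label{eq:z}
|z|_n\le C\ell^{-\kappa}\zeta,\qquad |z^{(j)}|_n\le C_j\,\eps T^{1-j}.
\end{equation}
If $\|f^{(j)}\|\le C^{j+1}j!^\alpha$ for all $j$, we substitute the Taylor series of $z$ into that of $f$ and find
\begin{equation}\label{eq:comp}
|f(s+z)|_n\le\sum_{j\le n}C^{j+1}j!^{\alpha-1}\big(an|\dot z|_n\big)^j\le C\sum_{j\le n}(C\eps n^\alpha)^j\le C ,
\end{equation}
provided $c_0$ is small. We use this only for $h_x'$ and for one Taylor remainder of $h_x$ of fixed order. This fixes $c_0$.

\subsubsection*{The dressed ground state $\phi_s$}

Let $U_s(t)$ solve $i\dot U_s=H_{s+z(t)}U_s$ with $U_s(-T)=1$. The path $t\mapsto s+z(t)$ is a loop based at $s$, and near $t=0$ it moves at the physical rate $\eps$. We define
\begin{equation}\label{eq:phi}
\phi_s=U_s(0)\Omega_s .
\end{equation}
If $H_{s'}$ is constant on $[s-\eps T,s]$, then $\phi_s$ equals $\Omega_s$ up to a phase. This is the case at $s=0$.

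The main estimate says that a slowly modulated local operator cannot create excitations along the loop.

\begin{proposition}\label{prop}
Let $A(t)$ be self-adjoint, supported in $B_x(r_0)$, zero for $|t|\ge2T$, and such that $|A|_n\le C$. Then $Z=\int U_s(t)^*A(t)U_s(t)\,\d t$ satisfies $\|Q_sZ\Omega_s\|\le C\e^{-cn}$.
\end{proposition}

Before proving it, we derive the equation for $\phi_s$. Put $k_x(t)=U_s(t)^*h_x'(s+z(t))U_s(t)$. Duhamel's formula, and differentiation of $U_s(t)^*H_{s+z(t)}U_s(t)$ in $t$, give
\[
\partial_sU_s(0)=-iU_s(0)\sum_x\int_{-T}^0k_x\,\d t,\qquad U_s(0)^*H_sU_s(0)-H_s=\sum_x\int_{-T}^0\dot z\,k_x\,\d t .
\]
Hence
\begin{equation}\label{eq:phieq}
i\eps\,\partial_s\phi_s=(H_s-E_s)\phi_s+\eps\,U_s(0)\sum_xZ_x\Omega_s,\qquad Z_x=K_{x,s}+\int_{-T}^0(1-\dot z/\eps)\,k_x\,\d t .
\end{equation}
We claim that
\begin{equation}\label{eq:Zx}
\|Q_sZ_x\Omega_s\|\le C\e^{-cn}.
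\end{equation}
Take $A(t)=\chi(t/2T)(1-\dot z(t)/\eps)\,h_x'(s+z(t))$ for $t\le0$, and $A(t)=0$ for $t\ge0$. Since $\dot z=\eps$ near $t=0$, this function is smooth, and $|A|_n\le C$ by \eqref{eq:z} and \eqref{eq:comp}. For the corresponding $Z$ we have
\[
Z_x-Z=K_{x,s}-\int_{-2T}^{-T}\chi(t/2T)\,k_x(t)\,\d t .
\]
For $t\le-T$ the Hamiltonian is constant, so $k_x(t)\Omega_s=\e^{i(t+T)(H_s-E_s)}h_x'(s)\Omega_s$. The $n$-th derivative of $\chi(t/2T)$ is at most $Cn!/(an)^n\le Ca^{-n}$. For $\omega\ge g$, we integrate by parts $n$ times and get
\[
\Big|\int_{-2T}^{-T}\chi(t/2T)\,\e^{i(t+T)\omega}\d t+\frac i\omega\Big|\le CT(ag)^{-n}\le CT4^{-n}.
\]
By \eqref{eq:I}, this means $\|Q_s(Z_x-Z)\Omega_s\|\le CT4^{-n}$. So the proposition implies \eqref{eq:Zx}.

\subsubsection*{Slow loops}

We prove Proposition~\ref{prop} in five steps. We fix $s$ and drop it from $\Omega,Q,\cI,\cD$. We take $x=0$, and write $H=H_s-E_s$ and $B(r)=B_0(r)$. Let $R=C_1T$, with $C_1$ so large that \eqref{eq:LR} is at most $C\|A\|\e^{-T}$ when $|t|\le4T$, $r\le R$ and $\varrho\ge R/8$.

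The letter $M$ stands for any quantity bounded by $C\ell^C$, with $C$ independent of $\kappa$. Put $\vartheta=\e^{-\ell^2}$. A vector or an operator is \emph{negligible} if its norm is at most $C\eps^{-C}\vartheta$. Negligible quantities are much larger than $\e^{-cn}$. They will be kept as part of a perturbation and never discarded from an equation of motion.

\paragraph{Step 1: A comparison Hamiltonian.}
We want to freeze the drive outside $B(R)$. Doing only that would lose the information that neighbouring Hamiltonians are gapped, so we replace the exterior drive by a static upper bound.

Let $\mathcal V_\sigma$ solve $i\partial_\sigma\mathcal V_\sigma=K_{s+\sigma}\mathcal V_\sigma$ with $\mathcal V_0=1$. The nonnegative operator $\mathcal V_\sigma^*(H_{s+\sigma}-E_{s+\sigma})\mathcal V_\sigma$ has $\sigma$-derivative $\sum_yD_y(\sigma)$, where
\[
D_y(\sigma)=\mathcal V_\sigma^*\,\cD_{s+\sigma}\big(h_y'(s+\sigma)\big)\,\mathcal V_\sigma .
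\]
Both $D_y(\sigma)$ and $D_y'(\sigma)$ are self-adjoint, are quasilocal at $y$, and annihilate $\Omega$. Taylor's formula at $\sigma=\pm\zeta$ gives
\begin{equation}\label{eq:pos}
H\pm\zeta\sum_yD_y+\zeta^2\sum_yF_y^\pm\ge0,\qquad D_y=D_y(0),\quad F_y^\pm=\int_0^1(1-r)D_y'(\pm r\zeta)\,\d r .
\end{equation}
For a self-adjoint $A_y$ that is quasilocal at $y$, let $A_y^\circ$ be a self-adjoint approximant supported within distance $\log^{3/\beta}(\eps^{-1}+|y|)$ of $y$. The errors add up to at most $\vartheta$, for every $L$. Define
\[
G=\sum_{|y|>R}\Big(|D_y^\circ|+\zeta\sum_\pm|F_y^{\pm\circ}|\Big),\qquad F=\sum_{|y|\le R}\sum_\pm|F_y^{\pm\circ}|,\qquad D=\sum_{|y|\le R}D_y,\qquad \widehat H=H+\zeta G .
\]
The operator $G$ is supported outside $B(R/2)$. Since $\pm A\le|A|$ for self-adjoint $A$, \eqref{eq:pos} implies
\begin{equation}\label{eq:glaeser}
\pm\zeta D\le\widehat H+\zeta^2F+o(1).
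\end{equation}
Moreover $\widehat H\ge H\ge gQ$, and $\widehat H\Omega$ is negligible because $\||A|\Omega\|=\|A\Omega\|$. So $\widehat H$ has a simple ground state $\widehat\Omega=\Omega+o(1)$ with energy $\widehat E=o(1)$, and the rest of its spectrum lies in $[g,\infty)$. Let $\widehat Q=1-|\widehat\Omega\rangle\langle\widehat\Omega|$.

For $0\le u\le\eps$, let $\widehat U_u$ be the propagator from $-2T$ to $2T$ of
\[
\widehat H_u(t)=\widehat H+\sum_{|y|\le R}\big(h_y(s+z(t))-h_y(s)\big)+uA(t).
\]
In Steps 2 to 4 we prove the norm estimate
\begin{equation}\label{eq:loop}
\|\widehat Q\,\widehat U_u\widehat\Omega\|\le C\e^{-cn}.
\end{equation}

\paragraph{Step 2: Dressing to a fixed order.}
A \emph{local sum} is an operator with a given decomposition $\Phi=\sum_i\Phi_i$ into self-adjoint terms supported in nonempty sets $X_i$. Its \emph{width} is the largest diameter of an $X_i$. We set
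\[
\|\Phi\|_{\rm loc}=\sup_y\sum_{i:X_i\ni y}\|\Phi_i\|,\qquad \|\Phi\|_*=\sup_y\sum_{i:X_i\ni y}\big(\|\Phi_i\|+\vartheta^{-1}\|\Phi_i\Omega\|\big).
\]
For a local sum, $|\Phi|$ means $\sum_i|\Phi_i|$. Thus $\pm\Phi\le|\Phi|$, and $|\Phi|$ has the same width and the same norms as $\Phi$. The commutator $i[\Phi,\Psi]$ is decomposed over pairs of overlapping terms, so widths add. If all $X_i$ have at most $q$ sites, then
\begin{equation}\label{eq:comm}
\|i[\Phi,\Psi]\|_*\le4q\,\|\Phi\|_*\|\Psi\|_* ,
\end{equation}
and likewise for $\|\cdot\|_{\rm loc}$. Here we used $\|[A,B]\Omega\|\le\|A\|\|B\Omega\|+\|B\|\|A\Omega\|$.

Let $\cL$ be the class of local sums supported in $B(R+M)$ whose width and $\|\cdot\|_{\rm loc}$ are at most $M$. Let $\cL_0$ be the subclass with $\|\Phi\|_*\le M$. Both are closed under $i[\cdot,\cdot]$, and $\cL$ is also closed under such commutators with $H$ and $G$. Elements of $\cL$ have norm at most $MR^d$, and elements of $\cL_0$ map $\Omega$ to a negligible vector. We need two more facts.

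(a) \emph{For $\Phi\in\cL$ there is $S\in\cL$ such that $\Phi+i[S,H]\in\cL_0+\mathbb R$.} Indeed, let $S_i$ be a self-adjoint approximant of $\cI(\Phi_i)$, supported in a ball of radius $M$ containing $X_i$. We write $\cI(\Phi_i)-S_i$ as a telescoping sum of local operators to bound its commutator with $H$. For a large enough radius, $\Phi_i+i[S_i,H]-\langle\Omega|\Phi_i\Omega\rangle$ is then within $\vartheta\|\Phi_i\|$ of $\cD(\Phi_i)$, which annihilates $\Omega$.

(b) \emph{If $\Psi_1,\dots,\Psi_k$ are taken from a fixed finite subset of $\cL$, and $B$ acts on at most $M$ sites, then $\|\ad_{\Psi_k}\cdots\ad_{\Psi_1}B\|\le k!M^k\|B\|$, with $M$ independent of $k$.} Indeed, before the $j$-th commutator each term acts on at most $jM$ sites. This is where the finite range of $H_s$ matters.

Put $m=4d$. Assign degree $1$ to $\zeta$ and degree $j+1$ to $z^{(j)}$. By \eqref{eq:z}, a monomial of degree $k$ in these quantities has $|\cdot|_n\le C_k\eps^{k/4}$. If $k\ge2$, it also has $|\cdot|_n\le C_k\zeta^2$. We take $S(t)=\sum_{k=1}^{m-1}S^{[k]}(t)$, where $S^{[k]}$ is a finite sum of monomials of degree $k$ multiplied by elements of $\cL$. Each monomial will contain some $z^{(j)}$, so $S$ vanishes for $|t|\ge T$. In the frame rotated by $\e^{iS}$, the Hamiltonian is
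\[
\widetilde H(t)=\e^{iS}\widehat H_u\e^{-iS}-i\e^{iS}\partial_t\e^{-iS}=\sum_{k\ge0}\frac{(i\,\ad_S)^k}{k!}\Big(\widehat H_u-\frac{\dot S}{k+1}\Big).
\]
Expand $h_y(s+z)$ in $z$ up to order $m-1$, and set aside the Taylor remainder and $uA$. Apart from $H$ and $\zeta G$, the part of degree $k$ is $i[S^{[k]},H]$ plus monomials multiplied by elements of $\cL$ that are determined by $S^{[1]},\dots,S^{[k-1]}$. As in \cite{BDF}, we choose $S^{[k]}$ recursively, here by applying (a) to each coefficient. The result is
\begin{equation}\label{eq:nf}
\widetilde H(t)=\widehat H+z(t)\Phi_D+\sum_\nu c_\nu(t)\Phi_\nu+e_0(t)+Y(t).
\end{equation}
Here $\Phi_D,\Phi_\nu\in\cL_0$, and $\Phi_D-D$ is negligible. The $c_\nu$ are a bounded number of monomials, with $|c_\nu|_n\le C\zeta^2$. The function $e_0$ is a real scalar, which we drop since it only changes a phase.

The rest $Y$ consists of the terms of degree at least $m$, and of the conjugates of the Taylor remainder and of $uA$. For any $V\in\cL$ we expand the exponentials and apply (b) to each local term, using \eqref{eq:comp} for the Taylor remainder. The contribution with $j$ factors $\zeta V$ and $k$ factors $S$ has a weight at most $\binom{j+k}{j}(M\eps^{1/4})^{j+k}$, so the series converge geometrically. As $R\le C\eps^{-2/3}$, we obtain
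\begin{equation}\label{eq:Y}
|\e^{\zeta V}Y\e^{-\zeta V}|_n\le M\big(R^d\eps^{m/4}+\eps\big)=o(1).
\end{equation}

\paragraph{Step 3: Counting excited spins.}
Let $\mathcal X\subset\cL_0$ consist of $F$, $\Phi_D$ and the $\Phi_\nu$. The next lemma provides a substitute for the number operator of a product ground state.

\begin{lemma}\label{lem:V}
There are $V\in\cL_0$ with $0\le V\le CR^d$ and a number $\lambda\le M$ such that
\[
\pm(i\,\ad_V)^j\Phi\le\lambda V+1
\]
for $\Phi\in\mathcal X$ and $0\le j<m$, and for $\Phi=\widehat H$ and $1\le j<m$. Moreover, $[V,\widehat H]\Omega$ is negligible.
\end{lemma}

\begin{proof}
Since $\cI(H_s)$ commutes with $H_s$, we have $H=\sum_y\cD(h_y(s))$. Let $\Phi_H$ be the local sum formed by the $\cD(h_y(s))^\circ$ and the terms of $\zeta G$, for $|y|\le2R$. Its width and $\|\Phi_H\|_*$ are at most $M$. Up to a negligible operator, $\widehat H-\Phi_H$ is supported outside $B(3R/2)$.

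Define nonnegative local sums by $V_1=\sum_{\Phi\in\mathcal X}|\Phi|$ and, for $k\ge2$,
\[
V_k=\sum_{\Phi\in\mathcal X\cup\{\Phi_H\}}\ \sum_{j=1}^{m-1}\ \sum_{\substack{k_1+\dots+k_j=k-1\\ k_1,\dots,k_j\ge1}}\big|\,i\,\ad_{V_{k_j}}\cdots\,i\,\ad_{V_{k_1}}\Phi\,\big| .
\]
Let $r\le M$ bound the widths in $\mathcal X\cup\{\Phi_H\}$. By induction, $V_k$ has width at most $kr$, and the support of each of its terms contains the support of a term of $V_1$.

Put $k_0=\lceil\ell\rceil$. For $k\le mk_0$ all terms act on at most $M$ sites. So \eqref{eq:comm} yields a single number $M_1\le M$ such that
\[
\|V_1\|_*\le M_1,\qquad \|V_k\|_*\le M_1\sum_{j\ge1}\ \sum_{k_1+\dots+k_j=k-1}\ \prod_{i=1}^j\|V_{k_i}\|_*\qquad(2\le k\le mk_0).
\]
Apart from the factor $M_1$, this is the recursion for the number of plane rooted trees with $k$ vertices. There are at most $4^k$ of them, so $\|V_k\|_*\le(4M_1)^k$. We set
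\[
\lambda=4\e^dM_1,\qquad V=\sum_{k=1}^{k_0}\lambda^{-k}V_k .
\]
Then $\|V\|_*\le1$, $V\in\cL_0$, and $0\le V\le CR^d$.

Let $\Phi\in\mathcal X$ and $0\le j<m$, or $\Phi=\Phi_H$ and $1\le j<m$. Expanding the commutator multilinearly gives
\[
\pm(i\,\ad_V)^j\Phi\le\sum_{k\le mk_0}\lambda^{1-k}V_k\le\lambda V+C\lambda R^d\e^{-dk_0}=\lambda V+o(1).
\]
Finally, $V$ is supported in $B(3R/2)$, so $\ad_V^j(\widehat H-\Phi_H)$ is negligible for $1\le j<m$. This proves the inequality for $\widehat H$. Together with \eqref{eq:comm} for $i[V,\Phi_H]$, it also proves the last assertion.
\end{proof}

Let $v=\ell^{-\kappa/2}\zeta^{-2}$, and let $\Pi$ be the spectral projection of $V$ onto $[0,v]$. We now fix $\kappa$ so large that
\begin{equation}\label{eq:small}
\zeta^2(\lambda v+1)=o(1).
\end{equation}
The dimension enters through the following alternative. If $d=1$, then $\|V\|\le C\ell^{-\kappa}\eps^{-2/3}\le v$, so $\Pi=1$. If $d\ge2$, then $\zeta v=\ell^{-\kappa/2}\eps^{-1/2}\ge T$. In both cases
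\begin{equation}\label{eq:leak}
\|\e^{-\zeta V}(1-\Pi)\|\le\e^{-T}.
\end{equation}

\paragraph{Step 4: An exponentially accurate solution.}
Let $\widetilde H_\zeta=\e^{\zeta V}\widetilde H\e^{-\zeta V}$, and expand the conjugation in \eqref{eq:nf} in powers of $\zeta\,\ad_V$. The powers $j\ge m$ contribute at most $MR^d\zeta^m=o(1)$, by (b). Among the lower powers, every term other than $\widehat H$, $\zeta[V,\widehat H]$ and $z\Phi_D$ has a coefficient with $|\cdot|_n\le C\zeta^2$. Its compression by $\Pi$ is therefore $o(1)$, by Lemma~\ref{lem:V} and \eqref{eq:small}. Together with \eqref{eq:Y}, this shows that
\begin{equation}\label{eq:compress}
\big|\Pi\widetilde H_\zeta\Pi-\mathsf A-z\,\Pi\Phi_D\Pi\big|_n=o(1),\qquad \mathsf A=\Pi\big(\widehat H+\zeta[V,\widehat H]\big)\Pi .
\end{equation}
The terms of $\widehat H$ that do not meet the support of $V$ commute with $\Pi$. Using (b) again, we get
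\begin{equation}\label{eq:off}
\|(1-\Pi)\widehat H\Pi\|+\|(1-\Pi)\widetilde H_\zeta(t)\Pi\|\le MR^d .
\end{equation}

Since $V\Omega$ is negligible, so is $(1-\Pi)\Omega$. Put
\[
\Omega_\Pi=\Pi\Omega/\|\Pi\Omega\|,\qquad Q_\Pi=\Pi-|\Omega_\Pi\rangle\langle\Omega_\Pi|,\qquad \mathsf A_0=Q_\Pi\mathsf AQ_\Pi .
\]
The vectors $\widehat H\Omega$ and $[V,\widehat H]\Omega$ are negligible. By \eqref{eq:off} and $\|[V,\widehat H]\|\le MR^d$, so are $\mathsf A\Omega_\Pi$ and $\mathsf A^*\Omega_\Pi$. Hence $\mathsf A-\mathsf A_0$ is negligible.

On the range of $\Pi$ we use the norms $\|\xi\|_\pm=\|(\Pi\widehat H\Pi+1)^{\pm1/2}\xi\|$, and we write $|\cdot|_k^\pm$ for the associated norms of functions of $t$. Note that $\|\xi\|_-\le\|\xi\|\le\|\xi\|_+$ and $\|\Omega_\Pi\|_+\le2$.

By \eqref{eq:glaeser}, Lemma~\ref{lem:V} for $F$, and \eqref{eq:small}, we have $\pm\zeta\Pi\Phi_D\Pi\le\Pi(\widehat H+1)\Pi$. So $\Pi\Phi_D\Pi$ has norm at most $1/\zeta$ as a map from $\|\cdot\|_+$ to $\|\cdot\|_-$. With \eqref{eq:z} and \eqref{eq:compress}, we conclude that
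\[
\Pi\widetilde H_\zeta(t)\Pi=\mathsf A_0+\mathsf X(t),\qquad \delta:=|\mathsf X|_n=o(1)\ \text{ as a map from $\|\cdot\|_+$ to $\|\cdot\|_-$}.
\]
In the ordinary operator norm, $\|\mathsf X(t)\|\le MR^d$.

The term $\zeta[V,\widehat H]$ need not be small, but it is anti-Hermitian. A vector $\xi$ in the range of $Q_\Pi$ is orthogonal to $\Omega$, and so
\[
\operatorname{Re}\langle\xi|\mathsf A_0\xi\rangle=\langle\xi|\widehat H\xi\rangle\ge\frac g{1+g}\|\xi\|_+^2 .
\]
Thus $\mathsf A_0$ is invertible on that range, and $\|\mathsf A_0^{-1}f\|_+\le\frac a4\|f\|_-$.

For a function $\xi(t)$ with values in the range of $Q_\Pi$, define
\[
e(\xi)=\langle\Omega_\Pi|\mathsf X(\Omega_\Pi+\xi)\rangle,\qquad \mathcal F(\xi)=i\dot\xi-\big(\mathsf X-e(\xi)\big)(\Omega_\Pi+\xi).
\]
Then $\mathcal F(\xi)$ takes values in the same range, and
\begin{equation}\label{eq:resid}
\big(i\partial_t-\Pi\widetilde H_\zeta\Pi+e(\xi)\big)(\Omega_\Pi+\xi)=\mathcal F(\xi)-\mathsf A_0\xi .
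\end{equation}
By \eqref{eq:norm}, $|\mathcal F(0)|_n^-\le C\delta$. If $|\xi|_k^+,|\tilde\xi|_k^+\le1$, then also
\[
|\mathcal F(\xi)-\mathcal F(\tilde\xi)|_{k-1}^-\le(a^{-1}+C\delta)\,|\xi-\tilde\xi|_k^+ .
\]
We iterate, with $\xi_0=0$ and $\xi_{k+1}=\mathsf A_0^{-1}\mathcal F(\xi_k)$. Each step uses one derivative and gains a factor $\frac12$. By induction,
\[
|\xi_{k+1}-\xi_k|^+_{n-k}\le C\delta\,2^{-k}\qquad(0\le k<n).
\]
For $\xi=\xi_n$, the right side of \eqref{eq:resid} equals $\mathcal F(\xi_n)-\mathcal F(\xi_{n-1})$. Its ordinary norm is at most $MR^d2^{-n}$.

Now let $w(t)=\e^{-\zeta V}(\Omega_\Pi+\xi_n(t))$. Then $w=\Omega+o(1)$, because $\|(\e^{-\zeta V}-1)\Omega\|\le\zeta\|V\Omega\|$. We use \eqref{eq:resid} for the component in the range of $\Pi$, and \eqref{eq:leak} and \eqref{eq:off} for the other component. This gives
\begin{equation}\label{eq:w}
\big\|i\dot w-\big(\widetilde H-e(\xi_n)\big)w\big\|\le MR^d\big(2^{-n}+\e^{-T}\big)\le C\e^{-cn}.
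\end{equation}
The complex scalar $e(\xi_n)$ drops out of the equation for the orthogonal projection $P(t)$ onto $w(t)$, which reads $\|i\dot P-[\widetilde H,P]\|\le C\e^{-cn}$. Since $S(\pm2T)=0$, it follows that
\[
\|\widehat U_uP(-2T)\widehat U_u^*-P(2T)\|\le C\e^{-cn}.
\]
For $|t|\ge2T$ we have $\widetilde H=\widehat H$. There $w$ is constant, because the iteration is local in time. As $e(\xi_n)=o(1)$, \eqref{eq:w} and the gap of $\widehat H$ give $\|\widehat Qw(\pm2T)\|\le C\e^{-cn}$. This proves \eqref{eq:loop}.

\paragraph{Step 5: Return to the original system.}
In the definition of $Z$ we may move the reference time from $-T$ to $-2T$. This conjugates $Z$ by $\e^{iTH}$ and leaves $\|QZ\Omega\|$ unchanged. Let $\widehat Z$ be the same integral for the dynamics of $\widehat H_0(t)$. Then
\[
\widehat U_0^*\widehat U_u=1-iu\widehat Z+\mathcal O(u^2T^2).
\]
We apply \eqref{eq:loop} at $u=0$ and at $u=\e^{-cn/2}$, and obtain $\|\widehat Q\widehat Z\widehat\Omega\|\le C\e^{-cn}$ with a smaller $c$.

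Up to a scalar, $\widehat H_0(t)-H_{s+z(t)}$ is supported outside $B(R/2)$. By \eqref{eq:LR}, both $Z$ and $\widehat Z$ are within $CT\e^{-T}$ of one self-adjoint operator $Z_{\rm loc}$, which is supported in $B(R/4)$ and has norm at most $CT$. So the variance of $Z_{\rm loc}$ in $\widehat\Omega$ is at most $C\e^{-cn}$. It remains to transfer this bound to $\Omega$.

Let $B$ be supported in $B(R/4)$. For $|t|\le T$, the operators $\e^{itH}B\e^{-itH}$ and $\e^{it\widehat H}B\e^{-it\widehat H}$ differ by at most $C\|B\|\e^{-T}$. Take their matrix elements between $\widehat\Omega$ and $\Omega$, and average over $t\in\mathbb R$ with the density $(\pi T)^{-1/2}\e^{-t^2/T}$. We find
\[
\big|\langle\widehat\Omega|\e^{-TH^2/4}B\,\Omega\rangle-\langle\widehat\Omega|B\,\e^{-T(\widehat H-\widehat E)^2/4}\Omega\rangle\big|\le C\|B\|\e^{-T}.
\]
Each Gaussian is within $\e^{-cT}$ of the corresponding ground state projection, and $\langle\widehat\Omega|\Omega\rangle=1+o(1)$. Therefore
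\[
|\langle\Omega|B\Omega\rangle-\langle\widehat\Omega|B\widehat\Omega\rangle|\le C\|B\|\e^{-cT}.
\]
We use this for $B=Z_{\rm loc}$ and $B=Z_{\rm loc}^2$. The variance $\|QZ_{\rm loc}\Omega\|^2$ is then at most $C\e^{-cn}$, and Proposition~\ref{prop} follows. \qed

\subsubsection*{Proof of the theorem}

Let $\mathcal U(s',s)$ be the propagator of \eqref{eq:S}. For $0\le s'\le2$, put
\[
O(s')=\mathcal U(s',s)\,O\,\mathcal U(s,s'),\qquad f(s')=\langle\phi_{s'}|O(s')\phi_{s'}\rangle .
\]
Then $f(0)=\langle\psi(s)|O\psi(s)\rangle$ and $f(s)=\langle\phi_s|O\phi_s\rangle$. If the drive stops and $s=1$, then $f(2)=\langle\Omega_1|O\Omega_1\rangle$. So it suffices to bound the derivative of $f$. By \eqref{eq:phieq} at the time $s'$,
\[
\partial_{s'}f=i\sum_x\big\langle\Omega_{s'}\big|\big[Z_x,\,U_{s'}(0)^*O(s')U_{s'}(0)\big]\Omega_{s'}\big\rangle .
\]
The operator $Z_x$ is self-adjoint, and we may subtract its expectation in $\Omega_{s'}$. By \eqref{eq:Zx}, every term is at most $C\|O\|\e^{-cn}$. We use this bound for the at most $C|X|\eps^{-2d/\beta}$ sites within distance $\eps^{-2/\beta}$ of $X$.

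Now let $x$ be at a distance $\varrho>\eps^{-2/\beta}$ from $X$. We move the evolutions from $O$ onto $Z_x$. They last for a physical time at most $C/\eps$, and $K_{x,s'}$ is quasilocal. By \eqref{eq:LR}, the term is at most $C\|O\|\e^{-c\varrho^\beta}$. These terms add up to at most $C|X|\|O\|\e^{-c/\eps}$. Hence $|\partial_{s'}f|\le C|X|\|O\|\e^{-cn}$, which gives \eqref{eq:main1} and \eqref{eq:main2}. \qed

\subsection*{Ground state preparation}

The bound in Theorem~\ref{thm:up} is linear in the support of the observable, so it also controls the state as a whole. If the drive stops, the choice $O=|\Omega_1\rangle\langle\Omega_1|$ in \eqref{eq:main2} gives
\[
1-|\langle\Omega_1|\psi(1)\rangle|^2\le L^d\,\mathcal E(\eps).
\]
Let $\alpha\le1/\gamma$. An infidelity $\delta$ is then reached in a physical time
\[
\eps^{-1}=C\,\Lambda^{1/\gamma}(\log\Lambda)^{p/\gamma},\qquad \Lambda=2+\log(L^d/\delta).
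\]
Up to powers of $\log\log L$, a fixed fidelity therefore takes a time $(\log L)^{3/2}$ for a chain and $(\log L)^2$ in any higher dimension. This holds along every admissible path, without counterdiabatic terms.

\subsection*{Nonperturbative effects}

We now show that the exponents in Theorem~\ref{thm:up} cannot be improved.

\begin{theorem}\label{thm:low}
Let $d\ge1$ and $\alpha>1$. There are constants $C_0,C$ and a spin dimension with the following property. For every small $\eps$ and every large enough $L$, there are an admissible family with $r_0=1$ and $g=\frac12$, whose drive stops, and a one-site projection $O$, such that $O\Omega_1=0$ and
\[
\langle\psi(1)|O\psi(1)\rangle\ge\exp\Big(-C\min\big\{\eps^{-1/\alpha},\ \eps^{-\gamma}|\log\eps|^{2}\big\}\Big).
\]
For $d=1$ the logarithm can be omitted.
\end{theorem}

The examples depend on $\eps$, but the constants in (i) and (ii) do not. Each example occupies a finite region. By placing those for $\eps=2^{-k}$ side by side, as many as fit into the torus, one obtains a single family that saturates Theorem~\ref{thm:up} along this sequence.

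Every site carries a fixed number of qubits. A qubit with label $\mathsf p$ has the occupation number $n_{\mathsf p}=|1\rangle\langle1|$, and each unused qubit has the Hamiltonian $n_{\mathsf p}$. We fix a function $0\le b\le1$ of Gevrey class $\alpha$ that is supported in $[0,1]$ and equals $1$ on $[\frac14,\frac34]$. The notation of the previous proof is no longer in force.

The exponent $1/\alpha$ is the familiar one-body effect. On a single qubit $o$, take
\[
H_s=n_o+u\,b(s)\cos(s/\eps)\,\sigma_o^x,\qquad u=\exp(-\alpha\eps^{-1/\alpha}).
\]
Since $u\eps^{-k}\le k!^\alpha$, condition (ii) holds uniformly in $\eps$. The first-order transition amplitude has modulus at least $u\int b(\eps t)\cos^2t\,\d t\ge u/(5\eps)$, and the remainder is at most $u^2/\eps^2$. So $\langle\psi(1)|n_o\psi(1)\rangle\ge u^2$.

For the exponent $\gamma$, we build a droplet that can grow to $N$ spins within an imaginary time $\tau$, where $\tau$ is of order $N$ for $d=1$ and roughly $\sqrt N$ for $d\ge2$.

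\subsubsection*{A fast growing droplet}

\paragraph{The tree.}
We use a rooted tree $\mathcal T$ with $N$ vertices, assembled from paths that we call wires. It has an integer parameter $\Delta\ge2$, and we put $J=2\Delta^2$.

For $d=1$, we take $\Delta=2$, and $\mathcal T$ is the root followed by a single wire, laid along $\mathbb Z$.

For $d\ge2$, we use the H-tree layout in a coordinate plane, with the root at the origin. Let $l_k=2^{\Delta-k}J$ for $k=1,\dots,\Delta$. Four wires of generation $k$ are attached to the root if $k=1$, and to the last vertex of each wire of generation $k-1$ otherwise. Each has $2l_k$ vertices. If the point of attachment is $x$, they lead first horizontally and then vertically to the four points $x+(\pm l_k,\pm l_k)$. The wires are disjoint in $\mathcal T$. In the plane, parallel segments of different generations lie on different lines, so each site carries a bounded number of vertices. All vertices lie on the grid $(J\mathbb Z\times\mathbb Z)\cup(\mathbb Z\times J\mathbb Z)$.

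Let $N_v$ be the number of vertices of the wire containing $v$, with $N_v=1$ for the root. Define $\rho$ and $\tau>0$ by
\[
\rho=256\sum_vN_v,\qquad \eps^2\tau^2N=384 .
\]
We choose the size of the tree so that
\begin{equation}\label{eq:tau}
J^2\rho\le\tau^2 .
\end{equation}
For $d=1$ we have $\rho\le256N^2$. The choice $N=\lfloor c\eps^{-2/3}\rfloor$ with small $c$ works, and it gives $\tau\le C\eps^{-2/3}$.

For $d\ge2$ we have $2J4^\Delta\le N\le4J4^\Delta$ and $\rho=256(1+4\Delta J^24^\Delta)$, so $J^2\rho\le C\Delta^7N$. Take the largest $\Delta$ with $\eps N\Delta^4\le1$. Then $\tau^2\ge384\Delta^8N$, which gives \eqref{eq:tau} for small $\eps$. By maximality, $\tau\le C\eps^{-1/2}|\log\eps|^2$.

In both cases $N$ and $\tau$ grow at least like a power of $1/\eps$. It remains to produce a diabatic error of at least $\e^{-C\tau}$.

\paragraph{The Markov chain.}
For $v$ other than the root, let $\bar v$ be its parent. Put $q_v=1-1/\Delta$ if $v$ is the first vertex of a wire, and $q_v=1/N_v$ otherwise. Let $\xi_v$ be independent variables with $\mathbb P(\xi_v=k)=(1-q_v)q_v^k$ for $k\ge0$. Let $\Xi_v$ be their sum along the path from the root to $v$. Each wire contributes a mean $\Delta$, so $\mathbb E\,\Xi_v\le\Delta^2=J/2$.

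A \emph{height function} is a map $\eta:\mathcal T\to\{0,\dots,J\}$ with $\eta_v\le\eta_{\bar v}$. For $\theta=0,\dots,J$, let $\mu_\theta$ be the law of the height function $\eta_v=\max\{\theta-\Xi_v,0\}$, whose height at the root is $\theta$. The measure $\mu=\sum_\theta\mu_\theta$ is
\begin{equation}\label{eq:mu}
\mu(\eta)=\prod_{v\ne\text{root}}q_v^{\,\eta_{\bar v}-\eta_v}(1-q_v)^{\mathbf 1[\eta_v\ge1]} ,
\end{equation}
and $\mu(0)=1$. Let $\cN(\eta)\le N$ be the number of vertices with $\eta_v\ge1$. By Markov's inequality, $\mu_J(\cN)\ge N/2$.

If two height functions $\eta,\eta'$ differ by one unit at one vertex, put $c(\eta,\eta')=\min\{\mu(\eta),\mu(\eta')\}$. Let $\mathcal G$ be the generator of the chain that jumps from $\eta$ to $\eta'$ at the rate $c(\eta,\eta')/\mu(\eta)\le1$.

\begin{lemma}\label{lem:growth}
Let $\varphi_r$ solve $\partial_r\varphi_r=\big(\mathcal G+\eps^2(\tau-r)^2\cN\big)\varphi_r$, where $\varphi_0$ is the indicator function of $\eta=0$. Then $\sum_\eta\mu(\eta)\varphi_\tau(\eta)^2\ge\e^{8\tau}$.
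\end{lemma}

\begin{proof}
Fix $\theta\ge1$ and a real function $f$ of $\eta$. Write $\eta^v$ for $\eta$ raised by one at $v$, and put
\[
\mathcal Q_v(f)=\sum c(\eta,\eta^v)\big(f(\eta)-f(\eta^v)\big)_+^2 ,
\]
where the sum runs over pairs of height functions such that $\eta^v$ has height $\theta$ at the root. We first show that
\begin{equation}\label{eq:res}
\big(\mu_{\theta-1}(f)-\mu_\theta(f)\big)_+^2\le\rho\sum_v\mathcal Q_v(f).
\end{equation}

List the vertices in depth-first order, starting at the root. For an initial segment $I$ of this list, define the random height function
\[
\eta[I]_v=\max\{\theta-1-\Xi_v+\mathbf 1[v\in I],\,0\}.
\]
Its law is $\mu_{\theta-1}$ for $I=\emptyset$, and $\mu_\theta$ for $I=\mathcal T$. For nonempty $I$, let $\partial I$ be the set of vertices outside $I$ whose parent is in $I$. Then $\eta[I]$ is the height function built from the root height $\theta$ and the variables $\xi_v+\mathbf 1[v\in\partial I]$. The law of $\xi_v+1$ is at most $q_v^{-1}$ times that of $\xi_v$. So the law of $\eta[I]$ is at most $\mu\prod_{v'\in\partial I}q_{v'}^{-1}$.

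Let $I$ and $I'$ be the segments just before and just after $v$ is added. Each of $\partial I$ and $\partial I'$ contains at most $4\Delta$ first vertices of wires. It contains at most one other vertex, which lies in the wire of $v$. Since $(1-1/\Delta)^{-4\Delta}\le256$, the laws of $\eta[I]$ and $\eta[I']$ are both at most $256N_v\,\mu$. The two functions either coincide or differ by one unit at $v$, and
\[
\mathbb P\big(\eta[I]=\eta,\ \eta[I']=\eta^v\big)\le256N_v\,c(\eta,\eta^v).
\]
Hence $\mathbb E\big[f(\eta[I])-f(\eta[I'])\big]\le(256N_v\mathcal Q_v(f))^{1/2}$. Summing over $v$ and using the Cauchy--Schwarz inequality gives \eqref{eq:res}.

The chain is irreducible, so $\varphi_r>0$ for $r>0$. Put $f=\log\varphi_r$ and $m_\theta(r)=\mu_\theta(f)$. Then
\[
\partial_rm_\theta=\sum_{\eta:\,\eta_{\rm root}=\theta}\ \sum_{\eta'}c(\eta,\eta')\big(\e^{f(\eta')-f(\eta)}-1\big)+\eps^2(\tau-r)^2\mu_\theta(\cN).
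\]
We pair each move away from the root with its reverse and use $\e^x+\e^{-x}-2\ge x^2$. For the move that raises the root we use $\e^x-1\ge-1$. For the move that lowers it we use $\e^x-1\ge x_+^2-1$. With \eqref{eq:res}, this yields
\begin{equation}\label{eq:ric}
\partial_rm_\theta\ge-2+\rho^{-1}(m_{\theta-1}-m_\theta)_+^2+\eps^2(\tau-r)^2\mu_\theta(\cN),
\end{equation}
where the middle term is absent for $\theta=0$.

We claim that $m_\theta\ge\bar m_\theta:=-2r-\rho\theta^2/r$. For $\theta=0$ this follows from $m_0(0)=0$. Let $\theta\ge1$, and assume the claim for $\theta-1$. The inequality holds for small $r$, because $\varphi_r$ is then bounded below by a multiple of a power of $r$. Wherever $m_\theta<\bar m_\theta$, we have $m_{\theta-1}-m_\theta\ge\rho\theta/r$, and \eqref{eq:ric} gives $\partial_rm_\theta\ge-2+\rho\theta^2/r^2=\partial_r\bar m_\theta$. So $m_\theta$ cannot fall below $\bar m_\theta$.

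By \eqref{eq:tau}, it follows that $m_J(\tau/2)\ge-3\tau$. Integrating \eqref{eq:ric} from $\tau/2$ to $\tau$, we get
\[
m_J(\tau)\ge-4\tau+\frac{\eps^2N\tau^3}{48}=4\tau .
\]
Jensen's inequality now gives $\mu_J(\varphi_\tau^2)\ge\e^{8\tau}$.
\end{proof}

\paragraph{The Hamiltonian.}
We take one qubit for each pair $\mathsf p=(v,j)$ with $v\in\mathcal T$ and $1\le j\le J$, and one more qubit $o$ at the origin. The \emph{predecessors} of $(v,j)$ are $(\bar v,j)$ and $(v,j-1)$, when these exist. The predecessor of $(\text{root},1)$ is $o$.

For $d=1$, the qubit $(v,j)$ sits at the position of $v$. For $d\ge2$, it sits at that position shifted by $(j,j)$. A diagonal of $J$ consecutive sites meets the grid at most twice, so each site carries a bounded number of qubits. Every qubit is within distance $1$ of its predecessors.

Let
\[
\mathcal P=\sum_{\mathsf p\ne o}\ \sum_{\mathsf p'\text{ predecessor of }\mathsf p}n_{\mathsf p}(1-n_{\mathsf p'}).
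\]
The operator $n_o+\mathcal P$ vanishes on the empty configuration $\Omega$, and it is at least $1$ on every other configuration. The subspace $\mathcal S$ where $n_o=1$ and $\mathcal P=0$ has a basis labelled by height functions, through $n_{(v,j)}=\mathbf 1[\eta_v\ge j]$. The basis vector for $\eta=0$ is $\sigma_o^x\Omega$. On $\mathcal S$, the function $\cN$ is the operator $\sum_vn_{(v,1)}$, which we also call $\cN$.

By \eqref{eq:mu}, filling the qubit $\mathsf p$ multiplies $\mu$ by a factor $w_{\mathsf p}$ that depends only on $\mathsf p$. Let $\mathcal C_{\mathsf p}$ project on the configurations in which all predecessors of $\mathsf p$ are filled and all its successors are empty. Define
\[
\cK=\sum_{\mathsf p\ne o}\mathcal C_{\mathsf p}\otimes|k_{\mathsf p}\rangle\langle k_{\mathsf p}|,\qquad k_{\mathsf p}=\min\{1,w_{\mathsf p}\}^{1/2}|0\rangle-\min\{1,1/w_{\mathsf p}\}^{1/2}|1\rangle .
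\]
Then $\cK\ge0$ and $\cK\Omega=0$. The subspace $\mathcal S$ is invariant under $\cK$, and on it $\cK=-\mu^{1/2}\mathcal G\mu^{-1/2}$. Our Hamiltonian is
\[
H_s=\omega n_o+\mathcal P+\cK+(s-\tfrac12)^2\,b(s)\,\cN+u\,b(s)\,\sigma_o^x ,
\]
where $1\le\omega\le1026$ and $0\le u\le\eps$ are chosen below. Without its last term, $H_s$ has the ground state $\Omega$ and a gap at least $1$. With that term, the gap is at least $1-2u\ge\frac12$. The family is therefore admissible, with constants independent of $\eps$, and $\Omega_0=\Omega_1=\Omega$.

\subsubsection*{Proof of the lower bound}

We use the physical time $t=(s-\frac12)/\eps$. Let $\widetilde U(t,t')$ be the propagator of $\cK+\eps^2t^2b(s)\cN$ on $\mathcal S$, and put
\[
\tilde y(t)=b(s)\,\widetilde U(0,t)\,\sigma_o^x\Omega,\qquad \mathsf a(\omega)=\int\e^{i\omega t}\tilde y(t)\,\d t .
\]
Then $\|\mathsf a(\omega)\|\le1/\eps$ for all real $\omega$. In the expansion of $\psi(1)$ in $u$, the zeroth-order term is $\Omega$. The first-order term lies in $\mathcal S$ and has norm $u\|\mathsf a(\omega)\|$. The remainder has norm at most $u^2/(2\eps^2)$. The choice $u=\eps^2\|\mathsf a(\omega)\|$ gives
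\begin{equation}\label{eq:first}
\|n_o\psi(1)\|\ge\tfrac12\,\eps^2\|\mathsf a(\omega)\|^2 .
\end{equation}
We need a frequency at which $\mathsf a(\omega)$ is not too small.

Let $U(t,t')$ be the propagator of $\cK+\eps^2t^2\cN$ on $\mathcal S$, and let $y(t)=U(0,t)\sigma_o^x\Omega$. This is an entire function of $t$, and $y(t)=\tilde y(t)$ for real $|t|\le1/(4\eps)$. For real $t$ and $r\ge0$, the Hermitian part of $\cK+\eps^2(t+ir)^2\cN$ is at least $-\eps^2r^2N$. Hence
\begin{equation}\label{eq:strip}
\|y(t+ir)\|\le\e^{\eps^2Nr^3/3}\le\e^{1024\tau}\qquad(0\le r\le2\tau).
\end{equation}
On the imaginary axis, the vector $U(i\tau-ir,i\tau)\sigma_o^x\Omega$ evolves in $r$ with the generator $-\cK+\eps^2(\tau-r)^2\cN$. So it equals $\mu^{1/2}\varphi_r$, and Lemma~\ref{lem:growth} says that
\begin{equation}\label{eq:big}
\|y(i\tau)\|\ge\e^{4\tau}.
\end{equation}

Put $\Sigma=4104\,\tau$ and $\hat y(\omega)=\int\e^{i\omega t-t^2/\Sigma}\,y(t)\,\d t$. We estimate this integral on the real axis, and on the line $\operatorname{Im}t=2\tau$ by means of \eqref{eq:strip}. This gives
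\[
\|\hat y(\omega)\|\le\sqrt{\pi\Sigma}\,\min\big\{1,\ \e^{(1025-2\omega)\tau}\big\}.
\]
Fourier inversion on the line $\operatorname{Im}t=\tau$, together with \eqref{eq:big}, gives
\[
\e^{4\tau}\le\frac1{2\pi}\int\e^{\omega\tau}\|\hat y(\omega)\|\,\d\omega .
\]
The ranges $\omega\le2$ and $\omega\ge1025$ contribute at most $C\e^{2\tau}$. For large $\tau$ there must therefore be an $\omega_*\in[2,1025]$ with $\|\hat y(\omega_*)\|\ge\e^{-1025\tau}$.

Replacing $y$ by $\tilde y$ in $\hat y(\omega_*)$ costs at most $C\sqrt\Sigma\,\e^{-1/(16\eps^2\Sigma)}$. This is much smaller than $\e^{-1025\tau}$, because $1/(\eps^2\Sigma)$ is a constant multiple of $N\tau$. After the replacement, the integral equals
\[
\sqrt{\frac\Sigma{4\pi}}\int\e^{-\Sigma(\omega-\omega_*)^2/4}\,\mathsf a(\omega)\,\d\omega ,
\]
which is an average of $\mathsf a$. The range $|\omega-\omega_*|>1$ contributes at most $\eps^{-1}\e^{-\Sigma/4}=\eps^{-1}\e^{-1026\tau}$. So there is an $\omega\in[1,1026]$ with $\|\mathsf a(\omega)\|\ge\frac12\e^{-1025\tau}$. By \eqref{eq:first}, $\langle\psi(1)|n_o\psi(1)\rangle\ge\e^{-C\tau}$.

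We take $O=n_o$ and the better of the two examples. In view of the bounds on $\tau$, this proves Theorem~\ref{thm:low}. \qed

\subsection*{Conclusion}

We have determined the worst-case diabatic error for finite-range spin systems with a unique gapped ground state. Its exponent is $\min\{1/\alpha,2/3\}$ in one dimension and $\min\{1/\alpha,1/2\}$ in all higher dimensions. When the regularity of the drive is the limiting factor, that is, when $\alpha>1/\gamma$, the upper and lower bounds agree up to the constant in the exponent. Otherwise they agree up to a power of $|\log\eps|$ in the exponent, and we have not determined that power. The results do not cover degenerate ground states or interactions with tails. In the second case the answer may well be different, since a tail can couple the ground state directly to a large droplet.

\end{document}
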